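\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=0.95in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\KK}{\mathbf K}

\title{An elementary proof of the local limit theorem\\ for lattice oscillating random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the local limit theorems of Peign\'e, Pham and Vo for Kemperman's oscillating random walk on $\Z$, in all the recurrent and transient regimes and with the explicit constant in the null recurrent ones. The main step is a single $n^{-3/2}$ estimate for a killed oscillating walk, obtained by dominated convergence. No spectral theory, operator renewal theorem or limit theorem for conditioned walks is assumed. In the regimes with polynomial decay, the proof needs only two moments on the half-lines and one moment at the origin.
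\end{abstract}

\noindent MSC: 60J10, 60G50, 60K05.

\noindent Keywords and phrases: local limit theorem, oscillating random walk, renewal sequence, exponential change of measure.

\section{Introduction}

When a space is built by gluing several ends, one would like to deduce the long time behavior of its heat kernel from that of the ends. Two-sided bounds of this kind are known for manifolds and for graphs \cite{GSC,DSC}. When the space is $\Z$ and the ends are the two half-lines, one can ask for exact asymptotics. The basic example is the oscillating random walk of J.~H.~B.~Kemperman \cite{Kem}. It is the Markov chain $(X_n)_{n\ge0}$ with transition matrix
\begin{equation}\label{model}
P(x,y)=\begin{cases}\mu(y-x)&\text{if } x\le-1,\\ \mu_0(y)&\text{if } x=0,\\ \mu'(y-x)&\text{if } x\ge1,\end{cases}
\end{equation}
where $\mu,\mu_0,\mu'$ are probability measures on $\Z$.

The recurrence of this chain was studied by Kemperman, by B.~A.~Rogozin and S.~G.~Foss \cite{RF}, and later by J.~Br\'emont \cite{Bre} and T.~D.~Vo \cite{Vo}. Its invariant measures are described by V.~Vysotsky \cite{Vys}, and its convergence to a skew Brownian motion is proved in \cite{PV}. For reflected walks, a local limit theorem is due to R.~Essifi and M.~Peign\'e \cite{EP}. For the chain \eqref{model}, we know of two works on local limit theorems.

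$\bullet$ M.~Peign\'e, C.~Pham and T.~D.~Vo \cite{PPV} found the asymptotics of $\PP_x[X_n=y]$, for fixed $x$ and $y$, according to the signs of the two drifts. They cut the trajectories at the times when the walk switches medium, and study the spectrum of the resulting operators on weighted Banach spaces. They then use S.~Gou\"ezel's operator renewal theorem \cite{Gou}, an extension of it, the Krein--Rutman theorem, and local estimates for first passage times \cite{Don12}.

$\bullet$ A.~Elvey Price, M.~Peign\'e and V.~Wachtel \cite{EPW} recently obtained another local limit theorem for this walk. We have seen only excerpts of their preprint. These concern centered steps with finite variance, contain bounds which are uniform in the endpoints, and rely on limit theorems for walks conditioned to stay positive. We therefore claim no priority for the sufficiency of second moments in the centered case.

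In the present paper we prove the two main theorems of \cite{PPV} from textbook results only. We keep the cut at the switching times, but replace the analysis of operators by the following observation. Suppose that the walk, possibly killed, has from every site a positive chance of switching only finitely often. Then the probability of $k$ switches is exponentially small in $k$. On the other hand, a path of length $n$ with $k$ switches has a piece of length at least $n/(k+1)$, so its local probabilities exceed those of a single sojourn by a factor which is only polynomial in $k$. The $n^{-3/2}$ asymptotics of the half-lines can thus be summed over $k$ (Proposition \ref{main}). We apply this to three chains:
\begin{itemize}
\item the walk killed at $0$, which reduces the null recurrent cases to a scalar renewal sequence;
\item the walk itself, in the transient case with polynomial decay;
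\item the walk conjugated by the explicit function $e^{\min(tx,t'x)}$, in the cases with exponential decay.
\end{itemize}
Playing a polynomial bound on convolution powers against a geometric factor is a known device. It was used for wetting models, and for Markov renewal processes with finitely many states, by F.~Caravenna, G.~Giacomin and L.~Zambotti \cite{CGZ1,CGZ2}. Here there are infinitely many states, and they are all controlled by one bound on the Green function of a half-line.

\section{The model, the hypotheses and the results}\label{sec:model}

Let $\xi,\eta,\xi'$ be random variables with laws $\mu,\mu_0,\mu'$. Throughout the paper we assume the following.

\medskip
\noindent{\bf H1.} {\it The laws $\mu$ and $\mu'$ are strongly aperiodic: for each of them, the differences of points of the support generate the group $\Z$.}

\noindent{\bf H2.} {\it The chain $(X_n)_{n\ge0}$ is irreducible.}
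\medskip

As in \cite{PPV}, we label the cases by the signs of $\E[\xi]$ and $\E[\xi']$, in this order: {\bf P} (positive), {\bf Z} (zero) or {\bf N} (negative).

\medskip
\noindent{\bf Moment conditions}

\smallskip
\noindent\underline{Case {\bf(P,N)}}: $\E[|\xi|]$, $\E[|\eta|]$ and $\E[|\xi'|]$ are finite.

\smallskip
\noindent\underline{Cases {\bf(Z,Z)}, {\bf(P,Z)}, {\bf(Z,N)}, {\bf(Z,P)}}: $\E[\xi^2]$, $\E[|\eta|]$ and $\E[\xi'^2]$ are finite. We write $\sigma,\sigma'$ for the standard deviations of $\xi,\xi'$.

\smallskip
\noindent\underline{Cases {\bf(N,P)}, {\bf(P,P)}}: as in \cite{PPV}, we take $\mu_0=\mu$. The Laplace transforms $L(t)=\E[e^{t\xi}]$ and $L'(t)=\E[e^{t\xi'}]$ reach their minima $\rho=L(\lambda)$ and $\rho'=L'(\lambda')$ at interior points $\lambda,\lambda'$ of their respective domains of finiteness. If $\lambda<\lambda'$, both are finite in a neighborhood of $[\lambda,\lambda']$.

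\medskip
\noindent{\bf Notations.} A prime never denotes a derivative. The letter $C$ stands for positive constants which depend on the transition matrices only and may change from line to line. Matrices act on functions on the right and on measures on the left, and $\one$ is the constant function $1$.

\begin{theo}\label{theo1} Assume {\bf H1}, {\bf H2} and the moment conditions, and let $x,y\in\Z$.

$\bullet$ \underline{Case {\bf(P,N)}}: the chain is aperiodic and positive recurrent, and $\PP_x[X_n=y]\to\nu(y)$, where $\nu$ is its invariant probability measure.

$\bullet$ \underline{Cases {\bf(Z,Z)}, {\bf(P,Z)}, {\bf(Z,N)}}: the chain is recurrent. Its invariant measure $\nu$, unique up to a factor, has finite limits $\nu(-\infty)$ and $\nu(+\infty)$. The limit is positive on a side with zero drift, and is zero on a side with nonzero drift. Moreover
\begin{equation}\label{constant}
\PP_x[X_n=y]\sim\frac{C_y}{\sqrt n},\qquad
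C_y=\frac{\nu(y)}{\sqrt{\pi/2}\,\bigl(\sigma\nu(-\infty)+\sigma'\nu(+\infty)\bigr)}.
\end{equation}

$\bullet$ \underline{Case {\bf(Z,P)}}: $\PP_x[X_n=y]\sim C_{x,y}\,n^{-3/2}$ for some $C_{x,y}>0$.
\end{theo}

\begin{theo}\label{theo2} Assume {\bf H1}, {\bf H2} and the moment conditions, in the case {\bf(N,P)} or {\bf(P,P)}. For all $x,y\in\Z$ there is $C_{x,y}>0$ such that $\PP_x[X_n=y]\sim C_{x,y}\,r_n$, with $r_n$ as follows.
\begin{center}\upshape
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}\hline
Condition & $r_n$ & Labels in \cite{PPV}\\\hline\hline
$\lambda>\lambda'$ & $\max(\rho,\rho')^n\,n^{-3/2}$ & {\bf(N,P)}, {\bf C}\\\hline
$\lambda\le\lambda'$, and $L(\lambda')<\rho'$ or $L'(\lambda)<\rho$ & $\max(\rho,\rho')^n\,n^{-3/2}$ & {\bf A2}, {\bf B2}, {\bf B5}\\\hline
$\lambda\le\lambda'$, and $L(\lambda')=\rho'$ or $L'(\lambda)=\rho$ & $\max(\rho,\rho')^n\,n^{-1/2}$ & {\bf A1}, {\bf B3}, {\bf B6}\\\hline
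$\lambda<\lambda'$, $L(\lambda')>\rho'$ and $L'(\lambda)>\rho$ & $\rho_\star^{\,n}$ & {\bf B1}, {\bf B4}, {\bf B7}\\\hline
\end{tabular}
\end{center}
In the last line, $\rho_\star=L(\lambda_\star)\in(\max(\rho,\rho'),1)$, where $\lambda_\star$ is the unique solution of $L=L'$ in $(\lambda,\lambda')$.
\end{theo}

\begin{remark}
These statements contain Theorems 2.1 and 2.2 of \cite{PPV}. In the case {\bf(P,Z)} we have $\nu(-\infty)=0$, so \eqref{constant} gives the second formula for $C_y$ in that paper (misprinted there with the label {\bf(Z,P)}). The additional one-sided moments of order up to $3+\delta$ required there are not needed. Our assumption on $[\lambda,\lambda']$ is covered by the standing assumption of \cite{PPV} that $L$ and $L'$ are finite on a common open set containing $\lambda$ and $\lambda'$.

The hypotheses of \cite{PPV} are understood there to include that each of $\mu,\mu_0,\mu'$ charges both half-lines. Together with {\bf H1}, this implies {\bf H2}. Indeed, every integer is then a sum of steps of $\mu'$. Taking the positive steps first and the negative ones last, we can go from any $x\ge1$ to any $y\ge0$ while staying positive before the last step. The same holds on the left, and from $0$ the chain enters both half-lines. Note that {\bf H2} is necessary for the conclusions to hold.
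\end{remark}

Section \ref{sec:classical} deals with one classical random walk on a half-line. Section \ref{sec:switch} glues the two half-lines together. Theorem \ref{theo1} is proved in Sections \ref{sec:rec} and \ref{sec:ZP}, and Theorem \ref{theo2} in Section \ref{sec:exp}.

\section{On convolutions and on classical random walks}\label{sec:classical}

\subsection{Sequences of order $n^{-3/2}$}

For a nonnegative sequence $a=(a_n)_{n\ge0}$, set
\[
|a|=\sum_{n\ge0}a_n,\qquad \|a\|=\sup_{n\ge0}\,(n+1)^{3/2}a_n,\qquad \ell(a)=\lim_{n\to\infty}n^{3/2}a_n .
\]
Let $\A$ be the set of sequences for which $\ell(a)$ exists and is finite; it may be zero. By dominated convergence,
\begin{equation}\label{sum}
\text{if } a^{(j)}\in\A \text{ and } \sum_j\|a^{(j)}\|<\infty,\text{ then } \sum_ja^{(j)}\in\A \text{ and } \ell\Bigl(\sum_ja^{(j)}\Bigr)=\sum_j\ell(a^{(j)}).
\end{equation}
The next lemma is standard; compare \cite{CNW,Igl,LP}.

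\begin{lemma}\label{conv} For nonnegative sequences, the following hold.
\begin{enumerate}[(a)]
\item $\|a^{(1)}*\dots*a^{(k)}\|\le k^{3/2}\sum_{i=1}^k|a^{(1)}|\cdots\|a^{(i)}\|\cdots|a^{(k)}|$.
\item If all the $a^{(i)}$ belong to $\A$, so does their convolution, and\\ $\ell(a^{(1)}*\dots*a^{(k)})=\sum_{i=1}^k|a^{(1)}|\cdots\ell(a^{(i)})\cdots|a^{(k)}|$.
\item If $\|a\|<\infty$ and $\sqrt n\,u_n\to\gamma<\infty$, then $\sqrt n\,(a*u)_n\to\gamma|a|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $n_1+\dots+n_k=n$, then $n_i+1\ge(n+1)/k$ for some $i$. Bound the $i$-th factor by $k^{3/2}(n+1)^{-3/2}\|a^{(i)}\|$ and sum freely over the other indices.

(b) By induction we may take $k=2$. Cut the sum at $n/2$ and use dominated convergence in each half.

(c) Dominated convergence applies to the terms $a_iu_{n-i}$ with $i\le n/2$. The other terms add up to $O(n^{-3/2})\sum_{j\le n}u_j=O(1/n)$.
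\end{proof}

For a sequence of nonnegative matrices indexed by $\Z\times\Z$, we apply $|\cdot|$, $\|\cdot\|$ and $\ell$ \emph{entry by entry}, so that each of them produces a matrix. Summing over the intermediate indices shows that (a) remains true, with matrix products. By \eqref{sum}, so does (b), at every entry where the right side of (a) is finite.

\subsection{A random walk on a half-line}

In this subsection, $S_n$ is a random walk started at $0$, whose step $\xi$ is strongly aperiodic with finite variance $\sigma^2$ and arbitrary mean. For $n,k\ge0$, set
\[
a^+_n(k)=\PP[S_1,\dots,S_n>0,\ S_n=k],\qquad a^-_n(k)=\PP[S_1,\dots,S_n\le0,\ S_n=-k],
\]
\[
U^\pm(k)=|a^\pm(k)|,\qquad V^\pm(k)=U^\pm(0)+\dots+U^\pm(k-1),\qquad V^\pm(0)=0.
\]
Let $H^+$ be the first strict ascending ladder height, and $H^-$ the absolute value of the first weak descending ladder height. We use three classical facts.

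\smallskip
\noindent{\bf F1} (local central limit theorem \cite[XV.5]{Fel}). We have $\sup_k\PP[S_n=k]\le C/\sqrt n$. For fixed $k$, $\sqrt n\,\PP[S_n=k]\to\gamma$, where $\gamma=1/(\sigma\sqrt{2\pi})$ if $\E[\xi]=0$ and $\gamma=0$ otherwise.

\smallskip
\noindent{\bf F2} (duality and the Spitzer--Baxter identity \cite[XII.2, XVIII.3]{Fel}). The function $U^\pm$ is the renewal mass function of the possibly defective variable $H^\pm$. For $0\le s,z<1$,
\[
\sum_{n,k\ge0}a_n^\pm(k)s^nz^k=\exp\Bigl(\sum_{n\ge1}\sum_k\frac{s^nz^k}{n}\,\PP[S_n=\pm k]\Bigr),
\]
where the inner sum is over $k\ge1$ for the sign $+$, and over $k\ge0$ for the sign $-$. In particular $U^+\le1$ and, by {\bf F1}, $U^-\le U^-(0)=\exp\sum_n\PP[S_n=0]/n<\infty$.

\smallskip
\noindent{\bf F3} (Wiener--Hopf factorization \cite[XVIII.3, XVIII.5]{Fel}). If $\E[\xi]=0$, then $H^+$ and $H^-$ are proper and integrable, and $1-\E[e^{i\theta\xi}]=(1-\E[e^{i\theta H^+}])(1-\E[e^{-i\theta H^-}])$ for all real $\theta$.

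\smallskip
For $x,y\ge1$, let
\[
p_n(x,y)=\PP[x+S_1,\dots,x+S_n\ge1,\ x+S_n=y],\qquad G(x,y)=|p(x,y)|.
\]
Estimates such as the following are well known \cite{LP,VW,Don12}. We include a proof. It starts from the recursion \eqref{rec}, which we take from \cite{VW}.

\begin{lemma}\label{half}
\begin{enumerate}[(a)]
\item For all $x,y\ge1$, we have $p(x,y)\in\A$, $\|p(x,y)\|\le Cxy$ and $G(x,y)\le C\min(x,y)$.
\item $\ell(p(x,y))=\gamma V^-(x)V^+(y)$. This is positive if $\E[\xi]=0$, and zero otherwise.
\item If $\E[\xi]\le0$, the limit $G(x,\infty)=\lim_{y\to\infty}G(x,y)$ exists. It is positive if $\E[\xi]=0$, zero otherwise, and
\[
\sum_{y\ge1}\ell(p(x,y))\,\PP[\xi\le-y]=\frac{\sigma}{2\sqrt{2\pi}}\,G(x,\infty).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating {\bf F2} in $s$ gives
\begin{equation}\label{rec}
n\,a_n^\pm(k)=\sum_{j=1}^n\sum_{l\le k}\PP[S_j=\pm l]\,a^\pm_{n-j}(k-l),
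\end{equation}
where $l$ starts at $1$ for the sign $+$, and at $0$ for the sign $-$. Let $M\ge1$. We show by induction on $n$ that, if $M$ is large,
\begin{equation}\label{abound}
a_n^\pm(k)\le M(k+1)(n+1)^{-3/2}\qquad\text{for all } k\ge0.
\end{equation}
This is clear for $n=0$. For $n\ge1$, the terms of \eqref{rec} with $j>n/4$ add up to at most $C(k+1)n^{-1/2}$, by {\bf F1} and the boundedness of $U^\pm$. For $j\le n/4$, we use the induction hypothesis and $\sum_l\PP[S_j=\pm l]\le1$. Dividing by $n$, we get
\[
a_n^\pm(k)\le\Bigl(C+\tfrac14\bigl(\tfrac43\bigr)^{3/2}M\Bigr)(k+1)(n+1)^{-3/2}.
\]
Since $\frac14(\frac43)^{3/2}<\frac12$, any $M\ge2C$ works. Now Lemma \ref{conv}(c), applied to each $l$ in \eqref{rec}, yields
\[
\ell(a^+(k))=\gamma V^+(k),\qquad \ell(a^-(k))=\gamma V^-(k+1).
\]

Cut a path from $x$ to $y$ at the last time it takes its minimal value $j$, and reverse the order of the steps in the first part. This gives
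\begin{equation}\label{min}
p(x,y)=\sum_{j=1}^{\min(x,y)}a^-(x-j)*a^+(y-j),\qquad G(x,y)=\sum_{j=1}^{\min(x,y)}U^-(x-j)U^+(y-j).
\end{equation}
So $G(x,y)\le C\min(x,y)$. By \eqref{abound} and Lemma \ref{conv}, we have $p(x,y)\in\A$ and $\|p(x,y)\|\le C(x+y)\min(x,y)\le 2Cxy$. The $j$-th term contributes to $\ell(p(x,y))$ the amount $\gamma$ times
\begin{multline*}
V^-(x-j+1)U^+(y-j)+U^-(x-j)V^+(y-j)\\=V^-(x-j+1)V^+(y-j+1)-V^-(x-j)V^+(y-j).
\end{multline*}
The sum over $j$ telescopes. This proves (a) and (b).

We turn to (c). If $\E[\xi]<0$, then $H^+$ is defective, so $U^+(k)\to0$ and $G(x,\infty)=0$. Both sides of the identity vanish. Let $\E[\xi]=0$. The left side of {\bf F3} vanishes only on $2\pi\Z$, so $H^+$ has span $1$. By the renewal theorem, $U^+(k)\to1/\E[H^+]$, and hence $G(x,\infty)=V^-(x)/\E[H^+]$. Dividing {\bf F3} by $\theta^2$ and letting $\theta\to0$, we get $\E[H^+]\,\E[H^-]=\sigma^2/2$. Finally, decomposing according to the position just before the first weak descending ladder time,
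\[
\E[H^-]=\sum_{j\ge1}\PP[H^-\ge j]=\sum_{j\ge1}\sum_{k\ge0}U^+(k)\,\PP[\xi\le-k-j]=\sum_{y\ge1}V^+(y)\,\PP[\xi\le-y].
\]
By (b), the sum in (c) equals $\gamma V^-(x)\,\E[H^-]=\gamma\,G(x,\infty)\,\sigma^2/2$.
\end{proof}

\section{On the switches of a killed oscillating walk}\label{sec:switch}

\subsection{Killed walks and decomposition of their trajectories}

In this section, $P$ is a matrix of the form \eqref{model} which satisfies {\bf H1}, with $\E[\xi^2]$, $\E[|\eta|]$ and $\E[\xi'^2]$ finite. The drifts are arbitrary. A \emph{killed version} of $P$ is a matrix $K$ with $0\le K\le P$ such that, for some $\kappa,\kappa'\in(0,1]$,
\[
K(x,y)=\kappa P(x,y)\quad\text{for } x,y\le-1,\qquad K(x,y)=\kappa'P(x,y)\quad\text{for } x,y\ge1.
\]
It defines a Markov chain, which dies at $x$ with probability $1-K\one(x)$.

A step from $x$ to $y$ is a \emph{switch} if $xy\le0$. Let $J(x,y)=K(x,y)\one_{\{xy\le0\}}$, and set
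\[
p_n=(K-J)^n,\quad G=|p|,\qquad q_0=0,\quad q_n=p_{n-1}J\ \ (n\ge1),\quad Q=|q|=GJ,\qquad R=\sum_{k\ge0}Q^k.
\]
Thus $Q(x,z)$ is the probability, starting from $x$, that there is a first switch and that it lands at $z$. Likewise, $Q^k\one(x)$ is the probability of at least $k$ switches. Let $\KK=(K^n)_{n\ge0}$ and $\Gamma=|\KK|$. Sorting the paths by their number of switches, as in \cite{PPV}, we obtain
\begin{equation}\label{dec}
\KK=\sum_{k\ge0}q^{*k}*p,\qquad \Gamma=RG.
\end{equation}

Let $v(x)=1+|x|$. On the positive half-line, $p_n$ is $\kappa'^{\,n}$ times the kernel of Lemma \ref{half} for the step $\xi'$. On the negative half-line it is, after reflection, $\kappa^n$ times that kernel for the step $-\xi$. The remaining entries vanish, except for $p_0(0,0)=1$. Hence all the entries of $p$ belong to $\A$, and
\begin{equation}\label{pbounds}
\|p\|(x,y)\le Cv(x)v(y),\qquad G(x,y)\le C\min(v(x),v(y)).
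\end{equation}

For a switch from $y$ to $z$ we have $v(y)+v(z)=2+|z-y|$. Also, a jump $j$ is a switch from at most $|j|$ sites of a half-line. Therefore
\[
\sum_{y,z}J(y,z)\bigl(v(y)+v(z)\bigr)\le\E\bigl[|\xi|(2+|\xi|)\bigr]+\E\bigl[2+|\eta|\bigr]+\E\bigl[|\xi'|(2+|\xi'|)\bigr]<\infty .
\]
In other words, the two functions
\[
\varphi(z)=\sum_yv(y)J(y,z),\qquad \psi(y)=\sum_zJ(y,z)v(z)
\]
are summable on $\Z$.

\subsection{A local limit theorem when the switches can stop}

\begin{prop}\label{main}
Let $K$ be a killed version of $P$. Assume that
\begin{equation}\label{stop}
\text{from every site, the probability of making only finitely many switches is positive.}
\end{equation}
Then the following hold.
\begin{enumerate}[(a)]
\item There is $\theta<1$ such that $Q^k\one\le C\theta^k$ and $Q^kv\le C\theta^kv$ for all $k\ge0$.
\item For all $x,y\in\Z$, we have $\KK(x,y)\in\A$ and $\|\KK\|(x,y)\le Cv(x)v(y)$. Moreover
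\begin{equation}\label{limit}
\ell(\KK)=R\,\ell(p)\,(I+J\Gamma).
\end{equation}
\item Suppose that $K$ is irreducible, and that either $\E[\xi]=0$ and $\kappa=1$, or $\E[\xi']=0$ and $\kappa'=1$. Then $K^n(x,y)\sim C_{x,y}\,n^{-3/2}$ with $C_{x,y}>0$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By \eqref{pbounds}, $Q(x,z)\le C\varphi(z)$. So there is a finite set $B$ such that $Q(x,B^c)\le1/2$ for all $x$. By \eqref{stop}, there are $j$ and $\delta\in(0,1)$ such that $Q^j\one\le1-\delta$ on $B$. Then, for all $x$,
\[
Q^{j+1}\one(x)\le(1-\delta)Q(x,B)+Q(x,B^c)\le1-\delta/2 .
\]
Hence $Q^k\one\le C\theta^k$ for some $\theta\in(1/2,1)$. Next, by \eqref{pbounds} and dominated convergence,
\[
\frac{Qv(x)}{v(x)}\le C\sum_y\min\Bigl(1,\frac{v(y)}{v(x)}\Bigr)\psi(y)\longrightarrow0\qquad\text{as } |x|\to\infty .
\]
Thus $Qv\le v/2+C\one$. Iterating, $Q^kv\le2^{-k}v+C\sum_{i<k}2^{i-k}Q^i\one\le C\theta^kv$.

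(b) By \eqref{pbounds} and \eqref{sum}, the entries of $q$ belong to $\A$, with $\|q\|(x,z)\le Cv(x)\varphi(z)$ and $\ell(q)=\ell(p)J$. Lemma \ref{conv}(a) gives
\[
\|q^{*k}*p\|\le(k+1)^{3/2}\Bigl(Q^k\|p\|+\sum_{i+j=k-1}Q^i\,\|q\|\,Q^jG\Bigr).
\]
By (a) and \eqref{pbounds}, we have $(Q^k\|p\|)(x,y)\le C\theta^kv(x)v(y)$ and
\[
(Q^i\,\|q\|\,Q^jG)(x,y)\le C\,Q^iv(x)\sum_z\varphi(z)\,Q^j\one(z)\,v(y)\le C\theta^{i+j}v(x)v(y).
\]
Therefore $\|q^{*k}*p\|(x,y)\le C(k+1)^{5/2}\theta^kv(x)v(y)$, which is summable in $k$. By Lemma \ref{conv}(b) and \eqref{sum}, we can take limits term by term in \eqref{dec}:
\[
\ell(\KK)=\sum_{k\ge0}\Bigl(Q^k\ell(p)+\sum_{i+j=k-1}Q^i\,\ell(p)\,JQ^jG\Bigr)=R\,\ell(p)\,(I+JRG).
\]

(c) By Lemma \ref{half}(b), $\ell(p)(z,z)>0$ for $z=-1$ or $z=1$. Choose $i$ and $j$ with $K^i(x,z)>0$ and $K^j(z,y)>0$. Since $K^{i+n+j}(x,y)\ge K^i(x,z)\,p_n(z,z)\,K^j(z,y)$, the limit $\ell(\KK)(x,y)$ is positive.
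\end{proof}

\section{Proof of Theorem \ref{theo1}: the recurrent cases}\label{sec:rec}

\subsection{The case (P,N)}

By Foster's criterion \cite[I.5]{Asm}, an irreducible chain is positive recurrent if there are $\varepsilon>0$ and a function $g\ge0$ such that $Pg$ is finite everywhere and $Pg\le g-\varepsilon$ outside a finite set. Take $g(x)=|x|$. By dominated convergence, $Pg(x)-g(x)$ tends to $-\E[\xi]<0$ as $x\to-\infty$, and to $\E[\xi']<0$ as $x\to+\infty$. So the criterion applies.

By {\bf H1}, a point of the support of $\mu$ is a sum of, say, $k$ differences of points of the support. Hence some $k$ steps and some $k+1$ steps of $\mu$ have the same sum. Starting far to the left, we get two paths of the chain with the same endpoints and with lengths $k$ and $k+1$. Thus the chain is aperiodic, and the convergence theorem for positive recurrent chains gives the claim.

\subsection{A scalar renewal lemma}

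The next lemma is a special case of a theorem of R.~A.~Doney \cite[Theorem B]{Don97}. This case has a short direct proof, by the classical device of differentiating the generating function (see for instance \cite{CNW}).

\begin{lemma}\label{renewal}
Let $f$ be a probability on $\{1,2,\dots\}$ with $f_n\sim c\,n^{-3/2}$, $c>0$, and let $u=\sum_{k\ge0}f^{*k}$. Then $\sqrt n\,u_n\to1/(2\pi c)$.
\end{lemma}

\begin{proof}
Denote generating functions by hats, so that $\hat u=1/(1-\hat f)$, and let $w=u*u$. Since $\sum_{j>n}f_j\sim2c/\sqrt n$, we have $1-\hat f(s)\sim2c\sqrt{\pi(1-s)}$ as $s\uparrow1$. By the Hardy--Littlewood Tauberian theorem for power series with nonnegative coefficients \cite[XIII.5]{Fel},
\begin{equation}\label{tauber}
\sum_{i\le n}u_i\le C\sqrt{n+1},\qquad \sum_{i\le n}w_i\sim\frac{n}{4\pi c^2}.
\end{equation}
Differentiating $\hat u=1/(1-\hat f)$ gives
\[
n\,u_n=\sum_{j=1}^njf_j\,w_{n-j}.
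\]
Fix $\varepsilon\in(0,1)$. By \eqref{tauber}, the measures $\frac1n\sum_{i\le n}w_i\delta_{i/n}$ converge weakly to the Lebesgue measure on $[0,1]$ divided by $4\pi c^2$. Since $jf_j\sim c/\sqrt j$, it follows that
\[
\frac1{\sqrt n}\sum_{\varepsilon n<j\le n}jf_j\,w_{n-j}\longrightarrow\frac1{4\pi c}\int_0^{1-\varepsilon}\frac{dt}{\sqrt{1-t}}=\frac{1-\sqrt\varepsilon}{2\pi c}.
\]
Let $M_n=\max_{i\le n}\sqrt{i+1}\,u_i$. For $k\le n$, \eqref{tauber} gives $w_k\le2\sum_{i\le k/2}u_iu_{k-i}\le CM_n$. So the terms with $j\le\varepsilon n$ add up to at most $C\sqrt{\varepsilon n}\,M_n$. Altogether,
\[
\Bigl|\sqrt n\,u_n-\frac{1-\sqrt\varepsilon}{2\pi c}\Bigr|\le C\sqrt\varepsilon\,M_n+o(1)\qquad\text{as } n\to\infty,
\]
with $C$ independent of $\varepsilon$. For one small $\varepsilon$, this yields $M_n\le M_n/2+O(1)$, so $M_n$ is bounded. Now let $n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

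\subsection{The cases (Z,Z), (P,Z) and (Z,N)}

Let $K$ be the matrix $P$ with its row of index $0$ replaced by zeros. This is a killed version of $P$ with $\kappa=\kappa'=1$. By {\bf H2}, the killed chain reaches $0$, and then dies, with positive probability from every site. So \eqref{stop} holds and Proposition \ref{main} applies.

By part (a), the number of switches is almost surely finite. Each sojourn in a half-line is almost surely finite too, since $\E[\xi]\ge0\ge\E[\xi']$. So the killed chain reaches $0$ almost surely:
\begin{equation}\label{hit}
\Gamma(z,0)=1\qquad\text{for all } z\in\Z .
\end{equation}
In particular $(X_n)_{n\ge0}$ is recurrent. Let $T$ be its first return time to $0$, and for $y\in\Z$ put
\[
e_0(y)=0,\qquad e_n(y)=\PP_0[X_n=y,\ T\ge n]=\mu_0K^{n-1}(y)\quad(n\ge1).
\]
As $\mu_0(v)<\infty$, part (b) and \eqref{sum} show that $e(y)\in\A$. The sequence $f=e(0)$ is the law of $T$. The measure $\nu(y)=|e(y)|$ is the occupation measure of one excursion from $0$, so it is the invariant measure with $\nu(0)=1$.

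We now compute $\ell(f)$. Let $m=\mu_0R$. Then $m(v)<\infty$ by part (a), and $\nu=mG$ by \eqref{dec}. Since $G(x,y)\le Cv(x)$, Lemma \ref{half}(c) and dominated convergence show that the limits
\[
\nu(-\infty)=\sum_{x\le-1}m(x)\,G(x,-\infty),\qquad \nu(+\infty)=\sum_{x\ge1}m(x)\,G(x,+\infty)
\]
exist and are finite. The measure $m$ charges both half-lines, because $\nu=mG$ does. So each limit is positive if the drift on its side is zero, and vanishes otherwise. Using \eqref{limit}, \eqref{hit} and $\ell(p)(\cdot,0)=0$, and then Lemma \ref{half}(c) on each half-line, we get
\[
\ell(f)=\sum_{x,y}m(x)\,\ell(p)(x,y)\,J\one(y)=\frac{\sigma\nu(-\infty)+\sigma'\nu(+\infty)}{2\sqrt{2\pi}}>0 .
\]

By Lemma \ref{renewal}, $u_n=\PP_0[X_n=0]$ satisfies $\sqrt n\,u_n\to1/(2\pi\ell(f))$. Cutting a path at its first and last visits to $0$ strictly before time $n$, if there are any, we have
\[
\PP_x[X_n=y]=K^n(x,y)+\bigl(\KK(x,0)*u*e(y)\bigr)_n .
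\]
The first term is $O(n^{-3/2})$. Two applications of Lemma \ref{conv}(c) to the second term give
\[
\sqrt n\,\PP_x[X_n=y]\longrightarrow\frac{\Gamma(x,0)\,\nu(y)}{2\pi\ell(f)}=\frac{\nu(y)}{\sqrt{\pi/2}\,\bigl(\sigma\nu(-\infty)+\sigma'\nu(+\infty)\bigr)},
\]
which is \eqref{constant}.

\section{Proof of Theorem \ref{theo1}: the transient case (Z,P)}\label{sec:ZP}

Take $K=P$. Since $\E[\xi']>0$, the law of large numbers gives a site $z\ge1$ from which the chain stays positive forever with positive probability. By {\bf H2}, this site can be reached from everywhere, so \eqref{stop} holds. As $\E[\xi]=0$ and $\kappa=1$, Proposition \ref{main}(c) gives the result. The proof of Theorem \ref{theo1} is complete. \qed

\section{Proof of Theorem \ref{theo2}: the transient cases (N,P) and (P,P)}\label{sec:exp}

\subsection{The change of measure}

As in \cite{PPV}, we tilt the steps exponentially. We allow a different parameter on each side, which removes the need for an eigenfunction of the switching operator.

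Let $t\ge t'$ be such that $L$ is finite near $t$ and $L'$ is finite near $t'$. Set
\[
h(x)=e^{\min(tx,t'x)},\qquad r=\max(L(t),L'(t')),\qquad K(x,y)=\frac{P(x,y)\,h(y)}{r\,h(x)} .
\]
Then $K$ is irreducible, and
\begin{equation}\label{tilt}
\PP_x[X_n=y]=r^n\,\frac{h(x)}{h(y)}\,K^n(x,y).
\end{equation}
Let $\tilde P$ be the matrix \eqref{model} built from the laws
\[
\tilde\mu(j)=\tilde\mu_0(j)=\frac{e^{tj}\mu(j)}{L(t)},\qquad \tilde\mu'(j)=\frac{e^{t'j}\mu'(j)}{L'(t')} .
\]
These laws have moments of all orders, and $\tilde P$ satisfies {\bf H1} and {\bf H2}. By strict convexity of $L$ and $L'$, the mean of $\tilde\mu$ has the sign of $t-\lambda$, and the mean of $\tilde\mu'$ has the sign of $t'-\lambda'$.

Put $\kappa=L(t)/r$ and $\kappa'=L'(t')/r$. We have $h(y)\le e^{ty}$, with equality for $y\le0$. So $K(x,y)\le\kappa\tilde P(x,y)$ for $x\le0$, with equality if also $y\le0$. In the same way, $K(x,y)\le\kappa'\tilde P(x,y)$ for $x\ge1$, with equality if also $y\ge0$. Thus $K$ is a killed version of $\tilde P$, and $\max(\kappa,\kappa')=1$. Two further observations will be used.
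\begin{itemize}
\item If $K\one(z)<1$ for some $z$, then \eqref{stop} holds, by irreducibility.
\item If $t=t'$ and $\kappa=\kappa'$, then $K=\tilde P$.
\end{itemize}
By \eqref{tilt}, it remains to choose $t$ and $t'$.

\subsection{The case $\lambda>\lambda'$}

This includes {\bf(N,P)}, where $\lambda>0>\lambda'$. Take $t=\lambda$ and $t'=\lambda'$, so that $r=\max(\rho,\rho')$. Both tilted laws are centered. In particular $\mu$ charges some $y\ge1$, and there $h(y)<e^{ty}$. Hence $K\one(0)<1$, and Proposition \ref{main}(c) gives the first line of the table.

\subsection{The case $\lambda\le\lambda'$}

On $[\lambda,\lambda']$, the function $L$ is strictly increasing and $L'$ is strictly decreasing. We take $t=t'$ to be the point of this interval where $\max(L,L')$ is smallest.

\smallskip
$\bullet$ \underline{If $L(\lambda')\le\rho'$}, then $t=\lambda'$ and $r=\rho'=\max(\rho,\rho')$. The law $\tilde\mu'$ is centered and $\kappa'=1$. If $L(\lambda')<\rho'$, then $K\one(0)\le\kappa<1$, and Proposition \ref{main}(c) gives the second line. If $L(\lambda')=\rho'$, then $K=\tilde P$ is of type {\bf(P,Z)} or {\bf(Z,Z)}, and Theorem \ref{theo1} gives the third line.

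\smallskip
$\bullet$ \underline{If $L'(\lambda)\le\rho$}, then $t=\lambda$ and $r=\rho=\max(\rho,\rho')$. The law $\tilde\mu$ is centered and $\kappa=1$. If $L'(\lambda)<\rho$, then $K\one(1)\le\kappa'<1$, and we get the second line as before. If $L'(\lambda)=\rho$, then $K=\tilde P$ is of type {\bf(Z,N)} or {\bf(Z,Z)}, and we get the third line.

\smallskip
$\bullet$ \underline{Otherwise}, $L-L'$ is negative at $\lambda$ and positive at $\lambda'$. It has a unique zero $\lambda_\star$ in $(\lambda,\lambda')$, and $t=\lambda_\star$, $r=\rho_\star>\max(\rho,\rho')$. Since $\lambda<\lambda_\star<\lambda'<0$, we also have $\rho_\star<L(0)=1$. Here $K=\tilde P$ is of type {\bf(P,N)}, so $K^n(x,y)$ has a positive limit by Theorem \ref{theo1}. This gives the last line and completes the proof of Theorem \ref{theo2}. \qed

\end{document}
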